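\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\bD}{\mathbf D}
\newcommand{\de}{\partial}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\f}{\mathsf f}
\newcommand{\da}{\mathsf d}
\newcommand{\legs}[1]{(\!(#1)\!)}

\begin{document}

\title[Koszulness for Inner Products]{A Short Proof of Koszulness for
Inner Products over Cyclic Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longoni and Tradler attached to a cyclic operad $\cO$ a colored operad
$\widehat{\cO}$ governing modules with an invariant pairing. They proved
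that $\bD(\widehat{\cO^!})$ resolves $\widehat{\cO}$ whenever $\cO$ is
cyclic quadratic and Koszul. We give a short proof of this theorem.
Whether or not the operad is Koszul, the complex of trees without output
is the direct sum of the ordinary cobar complex and a contractible
complex, because one block of its differential is triangular with
invertible diagonal.
\end{abstract}

\maketitle

\tableofcontents

Cyclic operads were introduced in \cite{GeK} as a setting for invariant
inner products. To define such inner products up to homotopy, beyond the
associative case of \cite{Tr}, Longoni and Tradler \cite{LT1} built from
a cyclic operad $\cO$ a colored operad $\widehat{\cO}$. An algebra over
it consists of an $\cO$-algebra, a module, and an invariant inner product
on the module. Their main result \cite[Theorem~2.8]{LT1} is that the
cobar dual $\bD(\widehat{\cO^!})$ is a resolution of $\widehat{\cO}$ if
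$\cO$ is cyclic quadratic and Koszul.

The proof in \cite{LT1} first finds a presentation of $\widehat{\cO}$, in
order to compute $H^0$. It then removes cycles of negative degree by two
inductions and a truncated K\"unneth lemma, using the Koszulness of $\cO$
at each step. The revised version \cite[Theorem~9]{LT2} also proceeds by
a presentation and an induction on cycles. We know of no other proof of
the general statement. There are related Koszulness results for
dioperads: \cite{PT} treats associative algebras with a co-inner product,
\cite{W} compares dioperads with cyclic operads, and \cite{Kh} obtains
Koszul dioperads from cyclic operads having a suitable quadratic
Gr\"obner basis.

We show instead that the ordinary cobar complex sits inside the complex
of trees without output, and that all the remaining trees cancel in
pairs. This treats all degrees at once and needs no presentation of
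$\widehat{\cO}$, no K\"unneth argument and no spectral sequence. The
cancellation does not depend on signs or on Koszulness.

Some of the ingredients are borrowed. Sorting trees by whether their
lowest vertex is binary, and moving inputs from one side of that vertex
to the other, are ideas of \cite[\S2.5]{LT1}, where the two kinds of
trees are written $\varphi*\psi$ and $\varphi\#\psi$. Cancelling
invertible components of a differential is the principle of algebraic
Morse theory \cite{Ko,S}, though we use no result of that theory. Our
pairing is modeled on the classical exact sequence
$0\to A\otimes Z\otimes A\to A\otimes A\to A\to0$ for the tensor algebra
$A$ on a vector space $Z$.

The note is organized as follows. Section~\ref{sec:def} recalls the
definitions needed to state the theorem; for background on operads see
\cite{GK}, \cite{GeK} and \cite{MSS}. Section~\ref{sec:koszul} constructs
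the map $\bD(\widehat{\cO^!})\to\widehat{\cO}$ and proves that it is a
quasi-isomorphism (Theorem~\ref{main}). The cancellation is
Lemma~\ref{split}.

\section{Cyclic Operads and Cobar Duals}
\label{sec:def}

This section fixes notation. The objects and conventions are those of
\cite{LT1}, except that we label the legs of an operation by a finite
set.

\subsection{Cyclic Operads and Their Colorings}

We work over a field $k$ of characteristic $0$, and differentials have
degree $+1$. Our cyclic operads $\cP$ are ungraded and finite dimensional
in each arity, with $\cP(0)=0$ and $\cP(1)=k$.

The $S_{n+1}$-action on $\cP(n)$ gives a space
$\cP\legs{S}\cong\cP(n)$ for each set $S$ of $n+1$ \emph{legs}, and the
compositions become associative gluing maps
\[
\cP\legs{S\sqcup\{s\}}\otimes\cP\legs{S'\sqcup\{s'\}}
\longrightarrow\cP\legs{S\sqcup S'}.
\]
The underlying operad is obtained by calling one leg the output. If $S$
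has two elements, then $\cP\legs{S}$ is spanned by the unit $1$, which is
symmetric in its legs. \emph{Gluing with $1$ merely renames a leg.}

\begin{Def}[$\widehat{\cP}$]
Inputs have color $\f$ (full) or $\da$ (dashed). Outputs have color $\f$,
$\da$ or $\varnothing$, the last being read as ``no output''. A type
$(\vec X;x)$, with input colors $\vec X$ and output color $x$, is
\emph{admissible} if the number of dashed inputs is $0$ for $x=\f$, is
$1$ for $x=\da$, and is $2$ for $x=\varnothing$. For such a type put
\[
\widehat{\cP}(\vec X;x):=\cP\legs{S},
\]
where $S$ consists of the inputs and, if $x\ne\varnothing$, the output.
For other types put $\widehat{\cP}(\vec X;x):=0$. The colored operad
structure is given by permuting and gluing legs.
\end{Def}

For an admissible type with $n$ inputs, this space is $\cP(n)$ if
$x\neq\varnothing$ and $\cP(n-1)$ if $x=\varnothing$.

\subsection{Cobar Dual and Koszulness}

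Trees are rooted and have labeled leaves, drawn at the top. Each vertex
$v$ has a set $\In(v)$ of at least two input edges. A tree with one
vertex is a \emph{corolla}. We write $\Det(T)$ for the top exterior power
of the vector space spanned by the edges of $T$ other than the root, that
is, by $\bigsqcup_v\In(v)$.

\begin{Def}[Cobar Dual]
Let $\cQ$ be $\cP$ or $\widehat{\cP}$; in the second case the edges of
trees are colored. Let $\cQ(v)$ be the space of operations with the
inputs and output of $v$, and set
\[
D_T:=\Big(\bigotimes_v\cQ(v)\Big)^*\otimes\Det(T),
\qquad\text{in degree }\sum_v\big(2-|\In(v)|\big).
\]
Then $\bD(\cQ)(\vec X;x)$ is the sum of the $D_T$ over the trees $T$ of
type $(\vec X;x)$. The differential expands one vertex in all possible
ways: for each internal edge $e$ of a tree $T$ it has the component
\begin{equation}\label{diff}
D_{T/e}\longrightarrow D_T,\qquad
\xi\otimes\omega\longmapsto(\circ_e)^*\xi\otimes(e\wedge\omega),
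\end{equation}
where $\circ_e$ is composition in $\cQ$ along $e$. Composition in
$\bD(\cQ)$ grafts the trees and wedges the determinants. The units are
the trees without vertices.
\end{Def}

For $\cQ=\widehat{\cP}$ only trees whose vertices all have admissible
type contribute, and from now on we consider no others. Such a tree is
itself of admissible type.

An operad $\cO=\cF(E)/(R)$ with binary generators $E$ and relations
$R\subset\cF(E)(3)$ is \emph{cyclic quadratic} if $R$ is $S_4$-invariant
when $S_3$ acts on $E$ through the sign homomorphism $S_3\to S_2$. In
this case both $\cO$ and its quadratic dual
$\cO^!=\cF(E^*\otimes\mathrm{sgn})/(R^\perp)$ are cyclic operads
\cite[\S3]{GeK}. By the form of the generators of $\cO^!$, we have,
naturally in a three-element set $S$,
\[
\cO^!\legs{S}^*\otimes{\textstyle\bigwedge^3}k^S=\cO\legs{S}.
\]

The trees of degree $0$ are the binary ones. For these, $D_T$ is the
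tensor product of the spaces $\cQ(v)^*\otimes\bigwedge^2k^{\In(v)}$, and
no ordering of the vertices is needed since $2$-forms commute. For
$\cQ=\cO^!$, the factor at a vertex with inputs $i,j$ and output $o$ is
identified with $E$ by
\begin{equation}\label{vertex}
\xi\otimes(i\wedge j)\longmapsto
\xi\otimes(i\wedge j\wedge o)\in\cO\legs{i,j,o}.
\end{equation}

\begin{Def}[Koszulness]
Let $\pi\colon\bD(\cO^!)\to\cO$ be zero in negative degrees, and on a
binary tree let it apply \eqref{vertex} at each vertex and compose the
results. This is a chain map and an isomorphism on $H^0$
\cite[\S4.1]{GK}. The operad $\cO$ is \emph{Koszul} if $\pi$ is a
quasi-isomorphism.
\end{Def}

\section{Koszulness for Inner Products}
\label{sec:koszul}

We first extend $\pi$ to colored trees and state the theorem. The proof
is given in subsection~\ref{proof_main}.

\subsection{The Resolution of $\widehat{\cO}$}

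Let $(\vec X;\varnothing)$ be admissible, with first dashed input $a$ and
second dashed input $b$. We call the lowest vertex of a tree of this type
its \emph{base}. The dashed edges form two paths, running from $a$ and
from $b$ down to the base. The edges through which they enter the base
are the \emph{left edge} $l$ and the \emph{right edge} $r$, respectively.
A binary base has no other inputs, and its space of operations is spanned
by $1$. We write $1^*$ for the dual basis vector.

\begin{Def}[$\widehat\pi$]
For a cyclic quadratic operad $\cO$, let
$\widehat\pi\colon\bD(\widehat{\cO^!})\to\widehat{\cO}$ be zero in
negative degrees. On a binary tree, apply \eqref{vertex} at each vertex
that has an output, apply $1^*\otimes(l\wedge r)\mapsto1$ at the base if
there is one, and compose the results in $\widehat{\cO}$.
\end{Def}

For $x\neq\varnothing$ nothing new has been defined. Indeed, an uncolored
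tree with $n$ leaves has exactly one coloring of a given admissible type
$(\vec X;x)$ with $n$ inputs: the path from the dashed leaf, if there is
one, to the root is dashed, and all other edges are full. Forgetting
colors therefore gives
\begin{equation}\label{forget}
\bD(\widehat{\cO^!})(\vec X;x)=\bD(\cO^!)(n)
\quad\text{and}\quad\widehat\pi=\pi
\qquad(x\ne\varnothing).
\end{equation}

\begin{Lem}\label{chain}
The map $\widehat\pi$ respects compositions and differentials.
\end{Lem}

\begin{proof}
It respects compositions because it is defined vertex by vertex and
grafting does not exchange left and right. It remains to check that
$\widehat\pi\de=0$ in degree $-1$. A tree of this degree has one ternary
vertex, and $\de$ expands only that vertex. Since we may compose along
the new edge first, it suffices to treat a ternary corolla. If the
corolla has an output, use \eqref{forget}.

Otherwise its inputs are $a$, $b$ and a full input $y$, and
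$\de(\xi\otimes(a\wedge y\wedge b))$ has two terms. In the first the new
edge $e$ carries $a,y$, and in the second it carries $y,b$. Grouping the
edges by vertices in these two trees gives
\[
e\wedge a\wedge y\wedge b=(e\wedge b)\wedge(a\wedge y)
=-(a\wedge e)\wedge(y\wedge b).
\]
Gluing with $1$ renames $e$ as $b$ in the first tree and as $a$ in the
second. Hence
\[
\widehat\pi\de\big(\xi\otimes(a\wedge y\wedge b)\big)
=\xi\otimes(a\wedge y\wedge b)-\xi\otimes(y\wedge b\wedge a)=0.
\qedhere
\]
\end{proof}

\begin{Thm}[Longoni--Tradler]\label{main}
Let $\cO$ be a cyclic quadratic Koszul operad. Then $\widehat\pi$ is a
quasi-isomorphism in every type. For the admissible types with $n$ inputs
this gives resolutions
\begin{align*}
\bD(\widehat{\cO^!})(\vec X;\f)&\longrightarrow
  \widehat{\cO}(\vec X;\f)=\cO(n),\\
\bD(\widehat{\cO^!})(\vec X;\da)&\longrightarrow
  \widehat{\cO}(\vec X;\da)=\cO(n),\\
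\bD(\widehat{\cO^!})(\vec X;\varnothing)&\longrightarrow
  \widehat{\cO}(\vec X;\varnothing)=\cO(n-1).
\end{align*}
\end{Thm}

\begin{Rem}\label{sign}
The map $\widehat\pi$ commutes with permutations of the inputs, up to a
factor $-1$ for those that reverse the order of $a$ and $b$. This sign is
forced by the conventions of \cite{LT1}, under which $S_2$ acts by the
sign on $\bD(\widehat{\cO^!})(\da,\da;\varnothing)$ and trivially on
$\widehat{\cO}(\da,\da;\varnothing)$. If the action on
$\widehat{\cO^!}(\vec X;\varnothing)$ is multiplied by the same factor,
so that the inner product on the dual side is antisymmetric, then
$\widehat\pi$ is a morphism of symmetric differential graded operads.
This changes neither the complexes nor the compositions.
\end{Rem}

\subsection{Proof of Theorem \ref{main}}
\label{proof_main}

Let $\cP$ be a cyclic operad and $(\vec X;\varnothing)$ an admissible
type with $n$ inputs. Label the leaves of the trees in $\bD(\cP)(n-1)$ by
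the inputs other than $b$. Given such a tree, dash the path from $a$ to
the root, and attach the root as the left edge $l$ of a binary base whose
right edge is the leaf $b$. This defines an injection
\[
\iota\colon\bD(\cP)(n-1)\longrightarrow
\bD(\widehat{\cP})(\vec X;\varnothing),\qquad
\xi\otimes\omega\longmapsto
(1^*\otimes\xi)\otimes(l\wedge b\wedge\omega).
\]
It is a chain map, since the added vertex is binary and cannot be
expanded.

\begin{proof}[Proof of Theorem \ref{main}]
For types that are not admissible both sides vanish, and for
$x\ne\varnothing$ the claim is the Koszulness of $\cO$, by
\eqref{forget}. For $x=\varnothing$, take $\cP=\cO^!$ and identify
$\widehat{\cO}(\vec X;\varnothing)$ with $\cO(n-1)$ by regarding $b$ as
the output. Since $\widehat\pi$ sends the added vertex to $1$, we have
\[
\widehat\pi\circ\iota=\pi.
\]
The map $\pi$ is a quasi-isomorphism by hypothesis, and $\iota$ is one by
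Lemma~\ref{split} below. Hence so is $\widehat\pi$.
\end{proof}

\begin{Lem}\label{split}
For every cyclic operad $\cP$, the complex
$C:=\bD(\widehat{\cP})(\vec X;\varnothing)$ is the direct sum of the
image of $\iota$ and a contractible subcomplex.
\end{Lem}

\begin{proof}
As a graded vector space $C=U\oplus V\oplus W$, where
\begin{itemize}
\item $U$ is spanned by the trees with binary base whose right edge is
the leaf $b$;
\item $V$ is spanned by the trees whose base is not binary;
\item $W$ is spanned by the trees with binary base whose right edge is
internal.
\end{itemize}
Thus $U$ is the image of $\iota$. We claim that the component
$\delta\colon V\to W$ of $\de$ is bijective.

Let $T$ be a tree of $V$. To reach a tree with binary base we must expand
the base of $T$, moving all its inputs but one to a new vertex. The input
that stays must be dashed. So there are exactly two such expansions:
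$T_L$, in which $r$ stays, and $T_R$, in which $l$ stays. Near the base
they look as follows.
\[
\begin{tikzpicture}[scale=0.85]
\begin{scope}
 \draw[dashed] (-1.5,1.5)--(0,0)--(1.5,1.5);
 \draw (-0.5,1.5)--(-0.65,0.65)--(0.5,1.5);
 \fill (0,0) circle (2pt); \fill (-0.65,0.65) circle (2pt);
 \node at (-1.5,1.8) {$l$}; \node at (1.5,1.8) {$r$};
 \node at (0,1.7) {$\cdots$}; \node at (0,-0.5) {$T_L$};
\end{scope}
\begin{scope}[xshift=4.6cm]
 \draw[dashed] (-1.5,1.5)--(0,0)--(1.5,1.5);
 \draw (-0.5,1.5)--(0,0)--(0.5,1.5);
 \fill (0,0) circle (2pt);
 \node at (-1.5,1.8) {$l$}; \node at (1.5,1.8) {$r$};
 \node at (0,1.7) {$\cdots$}; \node at (0,-0.5) {$T$};
 \draw[->] (-1.8,0.5)--(-2.8,0.5); \draw[->] (1.8,0.5)--(2.8,0.5);
\end{scope}
\begin{scope}[xshift=9.2cm]
 \draw[dashed] (-1.5,1.5)--(0,0)--(1.5,1.5);
 \draw (-0.5,1.5)--(0.65,0.65)--(0.5,1.5);
 \fill (0,0) circle (2pt); \fill (0.65,0.65) circle (2pt);
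 \node at (-1.5,1.8) {$l$}; \node at (1.5,1.8) {$r$};
 \node at (0,1.7) {$\cdots$}; \node at (0,-0.5) {$T_R$};
\end{scope}
\end{tikzpicture}
\]
Accordingly $\delta=\delta_R+\delta_L$, where $\delta_L$ is zero on $D_T$
if $T_L$ is a tree of $U$.

The assignment $T\mapsto T_R$ is a bijection from the trees of $V$ to the
trees of $W$; its inverse contracts the right edge. Composition along
this edge is gluing with $1$, so the component $D_T\to D_{T_R}$ given by
\eqref{diff} is an isomorphism. Hence $\delta_R$ is bijective. Now count
the leaves that reach the base through its left edge. The map $\delta_R$
preserves this number, whereas $\delta_L$ strictly increases it, because
the base of $T$ has at least one full input. The number is less than $n$,
so $\delta_R^{-1}\delta_L$ is nilpotent and
$\delta=\delta_R(\mathrm{id}+\delta_R^{-1}\delta_L)$ is bijective, as
claimed.

The claim says that $\de$ is injective on $V$ and that $\de V$ is a
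complement of $U\oplus V$ in $C$. Therefore
\[
C=U\oplus(V\oplus\de V).
\]
The second summand is a subcomplex, and it is contractible since
$\de\colon V\to\de V$ is an isomorphism.
\end{proof}

\begin{Rem}
For $\vec X=(\da,\f,\f,\da)$ and $p_i=\dim\cP(i)$, the three summands
have the following dimensions.
\[
\begin{array}{c|ccc}
\text{degree}&-2&-1&0\\ \hline
U&0&p_3&3p_2^2\\
V&p_3&5p_2^2&0\\
W&0&p_3&5p_2^2
\end{array}
\]
The column sums are the dimensions of the complex drawn in
\cite[Remark~2.9]{LT1}. After $V$ cancels against $W$, what remains is
$\bD(\cP)(3)$.
\end{Rem}

\begin{Rem}
The presentation of $\widehat{\cO}$ in \cite[Lemma~2.7]{LT1} is now a
consequence. Use the sign convention of Remark~\ref{sign}. Since $\pi$ is
always an isomorphism on $H^0$, Lemma~\ref{split} gives
$H^0\bD(\widehat{\cO^!})=\widehat{\cO}$ for every cyclic quadratic $\cO$.
So $\widehat{\cO}$ is quadratic: the binary corollas generate it, and the
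boundaries of the ternary corollas are the relations. In the same way
$\widehat{\cO^!}$ is quadratic. As $H^0\bD(\cQ)=\cQ^!$ for quadratic
$\cQ$, the two operads are quadratic duals of each other.
Theorem~\ref{main} thus says precisely that $\widehat{\cO}$ is Koszul.
\end{Rem}

\end{document}
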